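\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\newcommand{\eqk}{\stackrel{k}{\equiv}}

\title{\bf\Large Modulo orientations and edge-decompositions into copies of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with $k\ge 2$ edges, $\ell$ leaves, and maximum degree $\Delta$, and let $G$ be a simple graph whose size is divisible by $k$. We show that if $G$ is $400\Delta\lceil\log_2(2\ell/\Delta)\rceil$-edge-connected and has minimum degree at least $10^8k^3$, then it decomposes into copies of $T$. In particular, the Bar\'at--Thomassen conjecture holds with polynomial edge-connectivity, whereas the previous general bound was exponential. The result also confirms a conjecture of Klimo\v{s}ov\'a and Thomass\'e. As a function of $\Delta$ and $\ell$, the edge-connectivity is best possible up to a constant factor.
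\end{abstract}

\section{Introduction}

All graphs are finite and may have parallel edges. Loops occur only in {\bf general graphs}, where they count twice in the degree $d_G(v)$. For a vertex set $X$, we write $d_G(X)$ and $e_G(X)$ for the numbers of edges with exactly one end and with both ends in $X$. A {\bf factor} is a spanning subgraph, and a graph is {\bf even} if all its degrees are even. A graph is {\bf $m$-tree-connected} if it has $m$ edge-disjoint spanning trees. A one-vertex graph is regarded as $m$-edge-connected and $m$-tree-connected for every $m$. We use two consequences of the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}. First, $2m$-edge-connected graphs are $m$-tree-connected. Second, a graph with $n$ vertices and at least $mn$ edges has an $m$-tree-connected subgraph with at least two vertices. To {\bf lift} two edges $uz$ and $zv$ is to replace them by an edge $uv$, which is a loop if $u=v$. A mapping $p:V(G)\to Z_k$ is {\bf compatible} if $\sum_vp(v)\eqk|E(G)|$, and a {\bf $p$-orientation} is an orientation with $d^+_G(v)\eqk p(v)$ for all $v$.

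Throughout, $T$ is a tree with $k\ge2$ edges, $\ell$ leaves, and maximum degree $\Delta$. Its vertices are called {\bf nodes}. We put
$$h=\lceil\log_2(2\ell/\Delta)\rceil\qquad\text{and}\qquad\theta=\Delta h.$$
Since $\Delta\le\ell$, we have $2\le\theta\le2\ell\le2k$. A {\bf $T$-decomposition} of $G$ is a partition of $E(G)$ into subgraphs isomorphic to $T$.

In 2006 Bar\'at and Thomassen~\cite{BT} conjectured that large edge-connectivity, in terms of $T$ only, forces a $T$-decomposition in every simple graph of size divisible by $k$. For a star, this asks for an orientation with all out-degrees divisible by $k$. Thomassen~\cite{Th12} settled that case by finding $p$-orientations in $(2k^2+k)$-edge-connected graphs. Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} made the bound linear. Hasanvand~\cite{H17} obtained $p$-orientations with bounded out-degrees in $(3k-3)$-edge-connected graphs and in $(2k-2)$-tree-connected graphs. Recently, Jafari proved the conjecture with which~\cite{H17} closes.

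\begin{thm}[\cite{Jafari}]\label{thm:mod}
A $k$-tree-connected general graph has a $p$-orientation for every compatible mapping $p$ into $Z_k$.
\end{thm}

For arbitrary trees, the conjecture of Bar\'at and Thomassen was proved in 2017 by Bensmail, Harutyunyan, Le, Merker, and Thomass\'e~\cite{BHLMT}, building on work of Merker~\cite{Merker}, with a bound of factorial type. The best general bound known to us is the following one. It is exponential when expressed by edge-connectivity alone.

\begin{thm}[\cite{H22}]\label{thm:old}
There is a constant $c$ such that every $ck$-edge-connected simple graph of size divisible by $k$ and minimum degree at least $2^{ck}$ has a $T$-decomposition.
\end{thm}

If the minimum degree is large, much less edge-connectivity may suffice. For paths of any length, Bensmail, Harutyunyan, Le, and Thomass\'e~\cite{BHLT} showed that $24$ is enough, and Klimo\v{s}ov\'a and Thomass\'e~\cite{KTpaths} lowered this to $3$. It was conjectured in~\cite{BHLT} that a function of $\Delta$ is enough for every tree. Klimo\v{s}ov\'a and Thomass\'e disproved this with binary trees and proposed the following replacement.

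\begin{conj}[\cite{KT}]\label{conj:KT}
There are functions $f$ and $g$ such that every $f(\ell)$-edge-connected simple graph of size divisible by $k$ and minimum degree at least $g(k)$ has a $T$-decomposition.
\end{conj}

In this paper, we prove Conjecture~\ref{conj:KT} with $f(\ell)=800\ell$, and at the same time we replace the exponential degree condition of Theorem~\ref{thm:old} by a polynomial one.

\begin{thm}\label{thm:main}
Let $G$ be a simple graph of size divisible by $k$. If $G$ is $400\theta$-edge-connected and has minimum degree at least $10^8k^3$, then it has a $T$-decomposition.
\end{thm}

\begin{cor}\label{cor:main}
Every $10^8k^3$-edge-connected simple graph of size divisible by $k$ has a $T$-decomposition.
\end{cor}

Thus the conjecture of~\cite{BHLT} fails only by a logarithmic factor. Theorem~\ref{thm:sharp} shows that the order of magnitude $\theta$ cannot be improved in terms of $\Delta$ and $\ell$. We have not optimized the numerical constants.

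In Section~\ref{sec:tree}, we define $T$-orientations and extend Theorem~\ref{thm:mod} to them. The number of spanning trees needed is $O(\theta)$, however large the modulus is. In Section~\ref{sec:edge}, we turn the congruences into exact equations at vertices of large degree. In Section~\ref{sec:dec}, we assemble the copies of $T$. The general plan of labelling the edges, assembling homomorphic copies at random, and repairing them by switchings comes from~\cite{Merker,BHLMT}.

\section{Basic tools: Flows, lifting, and rounding}

A {\bf flow} assigns real values to the edges of a graph, relative to a reference orientation; reversing an edge negates its value. No conservation law is imposed, and $\partial f(v)$ denotes the net outflow of $f$ at $v$. The following real form of Theorem~\ref{thm:mod} is also due to Jafari. It is stated in this way in~\cite{Naserasr}.

\begin{thm}[\cite{Jafari,Naserasr}]\label{thm:real}
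Let $G$ be an $m$-tree-connected graph and let $b$ be a real function on $V(G)$ whose sum is an integer. Then there is a flow $g$ such that $|g|\le 1/(2m)$ and $b-\partial g$ is integer-valued.
\end{thm}

The next lemma collects standard facts. The first three follow from the integrality of network flows.

\begin{lem}\label{lem:standard}
The following statements hold:
\begin{enumerate}
\item If $\partial f$ is integer-valued, then each value of $f$ can be replaced by its floor or its ceiling without changing $\partial f$.
\item A bipartite graph with edge values in $[0,1]$ has a factor in which each degree is the floor or the ceiling of the sum of the values at that vertex.
\item The edges of a bipartite graph can be coloured with $m$ colours so that each colour occurs $\lfloor d(v)/m\rfloor$ or $\lceil d(v)/m\rceil$ times at each vertex $v$.
\item Every graph has an orientation with $|d^+(v)-d^-(v)|\le1$ for all $v$.
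\item A tree has a factor with any prescribed degree parities of even sum.
\end{enumerate}
\end{lem}

\begin{thm}[Mader~\cite{Mader}]\label{thm:Mader}
Let $z$ be a vertex of even degree in a general graph, incident with no loop and no cut edge. Then all edges at $z$ can be lifted in pairs so that the maximum number of edge-disjoint paths between any two other vertices is preserved.
\end{thm}

The next statement is the rounding theorem for degree-bounded Steiner networks, applied to the fractional solution that equals $\varepsilon$ on every edge and to the degree bounds $\lceil\varepsilon d_G(v)\rceil$.

\begin{thm}[Lau, Naor, Salavatipour, and Singh~\cite{LNSS}]\label{thm:LNSS}
Let $0<\varepsilon\le1$ and $W\subseteq V(G)$, and suppose that any two vertices of $W$ are joined by $\lambda$ edge-disjoint paths. Then $G$ has a factor $R$ in which any two vertices of $W$ are joined by $\lfloor\varepsilon\lambda\rfloor$ edge-disjoint paths, and $d_R(v)\le2\lceil\varepsilon d_G(v)\rceil+3\le 2\varepsilon d_G(v)+5$ for every vertex $v$.
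\end{thm}

Finally, we need a form of the rounding argument of Beck and Fiala~\cite{BF}.

\begin{lem}\label{lem:BF}
Let $\xi_1,\dots,\xi_n$ be random vectors, each with finitely many possible values. Suppose that every possible value has nonnegative entries of sum at most $s$. Then one can choose a possible value of each $\xi_i$ so that the sum of the chosen values differs from $\sum_i\mathbb{E}\xi_i$ by at most $2s$ in every coordinate.
\end{lem}

\begin{proof}
Call a possible value of some $\xi_i$ undecided if its probability lies strictly between $0$ and $1$, and suppose that there are $t>0$ undecided values. At most $t/2$ of the vectors have such a value. In fewer than $t/2$ coordinates, the entries of the undecided values add up to more than $2s$. Hence we can vary the $t$ probabilities linearly, keeping each total probability and the expected sums in these coordinates, until one more value is decided. We repeat this step. From the moment a coordinate ceases to be kept, it changes by at most $2s$ in total.
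\end{proof}

\section{$T$-orientations modulo $k$: tree-connected graphs}\label{sec:tree}

\subsection{Definition and properties of weights}

A {\bf dart} is an ordered pair $a=(x,y)$ of adjacent nodes, and $\bar a=(y,x)$ is its reverse. The {\bf fan} of a node $x$ is the set of all darts $(x,y)$. The {\bf weight} $w(x,y)$ is the number of nodes in the component of $T-xy$ containing $y$. The weight of a multiset of darts is the sum of the weights of its members. Note that $w(a)+w(\bar a)=k+1$ and that every fan has weight $k$.

A multiset of darts is {\bf balanced} if it is a union of fans, with repetitions allowed. It is {\bf rich} if, in addition, the fan of every node occurs at least
$$N=4000k^2$$
times. To {\bf label} an edge is to place a dart at one of its ends and the reverse dart at the other. A {\bf $T$-orientation} of $G$ is a labelling of all its edges. We write $w_G(v)$ for the weight of the multiset of darts placed at $v$, so that
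\begin{equation}\label{eq:sum}
\sum_{v\in V(G)}w_G(v)\eqk|E(G)|.
\end{equation}
If $T$ is a star, then $w_G(v)$ is an ordinary out-degree modulo $k$. Every $T$-decomposition gives a $T$-orientation that is balanced at every vertex.

Let $L$ be the maximum length of a path in $T$ whose inner nodes have degree two. Since $T$ is a union of fewer than $2\ell$ such paths, $L\ge k/(2\ell)$. Hence
\begin{equation}\label{eq:h}
1/2\le k/2^h\le\Delta L.
\end{equation}

\begin{prop}\label{prop:scale}
Let $z$ be a real number with $1/2\le z\le k/2$. Then some fan contains a nonempty set of at most $\Delta-1$ darts, each of weight at most $z+1/2$, whose total weight exceeds $z-1/2$. Moreover, some dart $a$ satisfies $z/(2\Delta)\le w(a)-1/2\le z$.
\end{prop}

\begin{proof}
The dart in the fan of a leaf has weight $k>z+1/2$. Among the darts of weight greater than $z+1/2$, choose a lightest one $(y,x)$. The darts $(x,y')$ with $y'\ne y$ have total weight $w(y,x)-1$, and they form the required set. If the heaviest of them has weight $u+1/2$, then $1/2\le u\le z$ and $z<(\Delta-1)(u+1/2)+1/2\le2\Delta u$.
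\end{proof}

The next proposition says that every residue can be written with $O(\theta)$ darts that are balanced on average.

\begin{prop}\label{prop:random}
For every $r\in Z_k$ and every integer $n\ge20\theta$, there is a random sequence of darts $a_1,\dots,a_n$ such that always $\sum_iw(a_i)\eqk r$, and for each $i$, the probability that $a_i=(x,y)$ is the same for all darts $(x,y)$ in a fan.
\end{prop}

\begin{proof}
We first find, for each integer $j$ with $0\le j<k$, a balanced multiset $M_j$ with $|M_j|\le10\theta$ and a submultiset $S_j$ with $w(S_j)\eqk j$.

Start with the remainder $j$, and consider $z=k/2^i$ for $i=1,\dots,h$ in turn. The current remainder is a nonnegative integer less than $2z$. Two copies of the set from Proposition~\ref{prop:scale} have weight at least $\max\{2,2z-1\}\ge z$. As long as the remainder is at least $z$, put one more of these darts into $S_j$ and subtract its weight. The remainder is an integer not smaller than $-1/2$, so it stays nonnegative, and it ends below $z$. These steps use $2h$ fans, of total size at most $2\theta$. By~\eqref{eq:h}, they leave a remainder $j'<\Delta L$.

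If $L\ge4$, take a path of length $L$ whose inner nodes have degree two. A forward dart and a backward dart at suitable inner nodes have any prescribed total weight in $\{0,\dots,L-2\}$ modulo $k$. Since $j'\le2\Delta(L-2)$, fans of total size $8\Delta$ suffice for $j'$. If $L\le3$, take the second node of a longest path of $T$, and let $d$ be its degree. Its fan contains at least $d/2$ darts of weight one. So $\lceil 2j'/d\rceil$ copies of it suffice, and their total size is at most $7\Delta$. This gives $M_j$ and $S_j$.

Now choose $j\in Z_k$ uniformly at random. The multiset $S_j\cup(M_{j-r}\setminus S_{j-r})$ has weight $r$ modulo $k$. The expected multiplicity of a dart in it equals the average multiplicity of that dart in $M_0,\dots,M_{k-1}$, which is constant on every fan. Add copies of the fan of a leaf until there are $n$ darts, and order them uniformly at random.
\end{proof}

\subsection{Graphs with tree-connectivity at least $22\theta$}

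We shall expand a flow into $h$ digits whose place values come from Proposition~\ref{prop:scale}. These values need not divide one another, so the rounding error of each digit must be carried by edges which that digit does not use. The following lemma achieves this. Its last step is the classical sum-and-difference argument for two-commodity flows; see~\cite{RW}.

\begin{lem}\label{lem:digit}
Let $m\ge2$, and let $f$ be a flow on a graph $G$ such that $|f|\le1/2$ and $f$ vanishes on $m+3$ edge-disjoint spanning trees. Then there are flows $f_1$ and $f_2$ with disjoint supports such that $\partial f=\partial f_1+\partial f_2$, the values of $f_1$ lie in $\{0,\pm1\}$, the support of $f_1$ is even, and $|f_2|\le2/m$.
\end{lem}

\begin{proof}
Let $F$ be the union of $m$ of the trees, and let $S_1,S_2,S_3$ be the other three. By Theorem~\ref{thm:real}, there is a flow $g$ on $F$ with $|g|\le1/(2m)$ such that, for $\varphi=f-2g$, all values of $\partial\varphi$ are even integers. Note that $|\varphi|\le1/2$.

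For $i=1,2$, let $g_i$ be the flow on $S_i$ with $\partial g_i=m\,\partial g$. Round the circulation $g_1-g_2$ by Lemma~\ref{lem:standard}(1), and let $e_i$ be $g_i$ minus its rounded version. Then $e_i$ is a flow on $S_i$ with $|e_i|<1$. Also $\partial e_1=\partial e_2$, and $\psi=mg-e_1$ has integer-valued $\partial\psi$. On every edge, $|\varphi|+|\psi|\le1$.

Add edges of $S_3$ to $G-E(S_2)-E(S_3)$ to obtain a factor $G'$ with $d_{G'}(v)\equiv\partial\psi(v)\pmod 2$ for all $v$. It contains the supports of $\varphi$ and $\psi$. In the reference orientation of $G'$, each of the two flows $(1+\varphi\pm\psi)/2$ has values in $[0,1]$ and integral net outflows. Rounding them gives flows $a_+$ and $a_-$ on $G'$ with values in $\{1,-1\}$ such that $\partial a_\pm=\partial\varphi\pm\partial\psi$. Put
$$f_1=\frac{a_++a_-}{2},\qquad f_2=\frac2m\Big(\frac{a_+-a_-}{2}+e_2\Big).$$
Their supports are disjoint, $\partial f_1=\partial\varphi$, and $\partial f_2=2\,\partial g$. The support of $f_1$ is even because all values of $\partial f_1$ are even.
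\end{proof}

\begin{thm}\label{thm:Tmod}
Let $G$ be a graph and let $p:V(G)\to Z_k$ be compatible. If $G$ is $22\theta$-tree-connected, then it has a $T$-orientation such that $w_G(v)\eqk p(v)$ for every vertex $v$.
\end{thm}

\begin{proof}
Regard an edge with the dart $a$ at its tail as carrying the value $w(a)-1/2$. Then $w_G(v)$ is congruent modulo $k$ to the net outflow at $v$ plus $d_G(v)/2$. So we need a flow whose values have the form $\pm(w(a)-1/2)$ and whose net outflows are congruent to $p-d_G/2$.

For $i=1,\dots,h$, Proposition~\ref{prop:scale} with $z=k/2^i$ gives an allowed value $u_i\in[z/(2\Delta),z]$. Put $u_0=k$ and $u_{h+1}=\max\{L-1,1\}$. There is an interval $I$ of length $u_{h+1}$ with ends in $\mathbb{Z}+1/2$, all of whose points in $\mathbb{Z}+1/2$ are allowed. Indeed, if $L\ge2$, we use the darts along a path defining $L$, and otherwise we take $I=[-1/2,1/2]$. By~\eqref{eq:h},
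$$u_i\le4\Delta\,u_{i+1}\qquad(0\le i\le h).$$

We use $1+4\Delta+h(16\Delta+3)\le22\theta$ edge-disjoint spanning trees. In the first tree, choose an edge set $J$ such that $G-J$ is even, and give its edges the value $1/2$. The net outflows that remain to be produced add up to a multiple of $k$. By Theorem~\ref{thm:real}, scaled by $k$, they are produced modulo $k$ by a flow $f$ on the next $4\Delta$ trees with $|f|\le k/(8\Delta)\le u_1/2$.

For $i=1,\dots,h$, suppose that $|f|\le u_i/2$. Apply Lemma~\ref{lem:digit}, with $m=16\Delta$, to the flow $f/u_i$ on the union of its support and $16\Delta+3$ new trees. Fix the values $u_if_1$ on the support of $f_1$, and replace $f$ by $u_if_2$. The total net outflows do not change. The new flow $f$ vanishes on all fixed edges and satisfies $|f|\le u_i/(8\Delta)\le u_{i+1}/2$.

In the end, the edges that are not fixed form an even graph. Give it an Eulerian orientation and, in this orientation, add the midpoint of $I$ to every value of $f$ on it. This preserves the net outflows and moves these values into $I$. Subtracting $1/2$ from all values on $G$ would make all net outflows integral. Hence Lemma~\ref{lem:standard}(1) lets us round the values in $I$ to points of $I\cap(\mathbb{Z}+1/2)$, keeping the fixed values and the net outflows.
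\end{proof}

\section{Rich $T$-orientations: edge-connected graphs}\label{sec:edge}

\subsection{Graphs with edge-connectivity at least $1500k^2$}

In this subsection, each vertex $v$ comes with a multiset $P(v)$ of {\bf prescribed} darts, which belong to no edge. When we say that a labelling is balanced or rich at $v$, the darts of $P(v)$ are included.

\begin{lem}\label{lem:complete}
Let $F$ be a graph and suppose that $c(v)=\lfloor d_F(v)/(8k)\rfloor\ge c_0>0$ for all $v$. Suppose that each dart $a$ occurs at most $\sigma_ac(v)$ times in each $P(v)$, where $\sum_a\sigma_a+2k/c_0\le1$. Then some edges of $F$ can be labelled so that the labelling is balanced at every vertex $v$, and at least $4kc(v)$ edges at $v$ remain unlabelled.
\end{lem}

\begin{proof}
Orient $F$ as in Lemma~\ref{lem:standard}(4), and view the arcs as a bipartite graph between tails and heads. By Lemma~\ref{lem:standard}(3), they split into $4k$ classes in which all in-degrees and out-degrees lie in $\{c(v),c(v)+1\}$. Assign a class $F_a$ to each of the $2k$ darts $a$, and leave the other $2k$ classes unlabelled. Each arc of $F_a$ that we use receives $a$ at its tail and $\bar a$ at its head.

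Let $g_a(v)$ be the multiplicity of $a$ in $P(v)$ plus the number of used arcs of $F_{\bar a}$ entering $v$. For $a=(x,y)$, we shall use exactly
\begin{equation}\label{eq:need}
\sum_{z\ne y}g_{(x,z)}(v)
\end{equation}
arcs of $F_a$ leaving $v$, where $z$ ranges over neighbours of $x$. Then every dart in the fan of $x$ occurs $\sum_zg_{(x,z)}(v)$ times at $v$, as required. We treat the darts in order of decreasing weight. Since $w(z,x)>w(x,y)$ for $z\ne y$, the number~\eqref{eq:need} is known when it is needed.

Let $\rho_{(x,y)}$ be the sum of $\sigma_b+2/c_0$ over the darts $b$ that point away from $x$ in the component of $T-xy$ containing $x$. Then $\rho_{(x,y)}\le1$ and
$$\rho_{(x,y)}=\sum_{z\ne y}\big(\sigma_{(x,z)}+\rho_{(z,x)}+2/c_0\big).$$
We maintain that at most $\rho_ac(v)+2$ used arcs of $F_a$ enter $v$. If this holds for all earlier darts, then~\eqref{eq:need} is at most $\rho_ac(v)$. Spread this number evenly over the arcs of $F_a$ leaving $v$. Each arc gets a value at most $\rho_a$. Lemma~\ref{lem:standard}(2) now selects the required number of arcs leaving each $v$, with at most $\lceil\rho_a(c(v)+1)\rceil\le\rho_ac(v)+2$ arcs entering $v$.
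\end{proof}

In the next proof, the passage to a bipartite factor and the use of orientations on lifted pairs of edges follow Thomassen~\cite{Th13}, Bar\'at and Gerbner~\cite{BG}, and Merker~\cite{Merker}.

\begin{thm}\label{thm:core}
Let $H$ be a $1500k^2$-edge-connected general graph with minimum degree at least $10^7k^3$. Suppose that each dart $a$ occurs at most $q_a$ times in each $P(v)$, where $\sum_aq_a\le31000k^2$, and that
$$|E(H)|+\sum_vw(P(v))\eqk0.$$
Then $H$ has a $T$-orientation that is rich at every vertex.
\end{thm}

\begin{proof}
If a vertex $v$ has at least $10^7k^3/4$ loops, replace each of them by an edge from $v$ to one new vertex $v'$, and put $P(v')=\emptyset$. This preserves the assumed edge-connectivity. A solution for the new graph gives one for $H$ by identifying $v'$ with $v$. So we may replace the degree assumption by the assumption that every vertex is incident with at least $10^7k^3/4$ edges that are not loops.

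Let $H_0$ be a bipartite factor with the maximum number of edges, with parts $A$ and $B$. It contains at least half of every edge cut of $H$, since otherwise exchanging $A$ and $B$ on one side of that cut would enlarge it. Thus $H_0$ is $750k^2$-edge-connected and its degrees satisfy $d_0(v)\ge10^7k^3/8$.

\medskip\noindent{\bf Step 1. Reserving pairs of edges.}
By Theorem~\ref{thm:LNSS} with $\varepsilon=1/(40k)$, the graph $H_0$ has an $18k$-edge-connected factor $R$ with $d_R(v)\le d_0(v)/(20k)+5$. It contains $8k+2$ edge-disjoint spanning trees. By Lemma~\ref{lem:standard}(5), it therefore contains two edge-disjoint even $4k$-edge-connected factors. Use Theorem~\ref{thm:Mader} to lift all edges of the first factor at the vertices of $A$, and all edges of the second at the vertices of $B$. We obtain $4k$-edge-connected general graphs $H_B$ on $B$ and $H_A$ on $A$. Each of their edges corresponds to a {\bf pair} of edges of $R$, lifted at a vertex that we call its {\bf centre}.

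Fix a dart $a_0=(x,y)$ in which $y$ is a leaf, so that $\{\bar a_0\}$ is a fan. In Step 3, exactly one edge of each pair will be labelled, with $a_0$ at the centre. To account for this, add one copy of $a_0$ to $P(v)$ for every pair with centre $v$.

\medskip\noindent{\bf Step 2. Labelling the edges outside $H_0$ and balancing.}
Suppose that every vertex of some nonempty subgraph is incident with at least $k$ of its edges, and that these edges are unlabelled. Then we can greedily map $T$ homomorphically onto $k$ distinct edges of it. Labelling them accordingly adds only fans at the vertices.

Do this outside $H_0$ as long as possible. Then repeatedly delete a vertex incident with fewer than $k$ of the remaining edges outside $H_0$, and assign these edges to it. Label each such edge with $a_0$ at the vertex to which it is assigned, and count this copy of $a_0$ as prescribed there.

Let $F=H_0-E(R)$. In the notation of Lemma~\ref{lem:complete}, $c(v)\ge d_0(v)/(10k)\ge c_0=125000k^2$. The number of copies of $a_0$ added to $P(v)$ is at most $d_0(v)/(40k)+3+k\le c(v)/2$. Since $1/2+31000k^2/c_0+2k/c_0<1$, the lemma applies. After applying it, the labelling will be balanced everywhere, whichever edge of each pair is labelled.

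Let $t$ be the number of unlabelled edges minus the number of pairs. Adding up all weights and using the hypothesis gives $t\eqk0$. If $t$ is not divisible by $2k$, label one more homomorphic copy of $T$ in $F$. Now $t$ is divisible by $2k$, and every vertex has at least $4kc_0-k\ge2kN$ unlabelled edges in $F$.

\medskip\noindent{\bf Step 3. Making the remaining degrees divisible by $2k$.}
Let $p(v)$ be the number of unlabelled edges at $v$ minus the number of pairs with centre $v$. Then
$$\sum_{v\in A}p(v)-|E(H_A)|=t=\sum_{v\in B}p(v)-|E(H_B)|.$$
By Theorem~\ref{thm:mod} with modulus $2k$, both $H_A$ and $H_B$ have orientations with out-degrees congruent to $p$ modulo $2k$. In each pair, label an edge joining the centre to the tail of the corresponding arc. The unlabelled edges now form a bipartite graph whose degrees are divisible by $2k$ and are at least $2kN$. Colour it with the $2k$ darts by Lemma~\ref{lem:standard}(3), and place the colour of each edge at its end in $A$. At each vertex, this adds all darts equally often and at least $N$ times.
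\end{proof}

\subsection{Graphs with edge-connectivity at least $400\theta$}

The next theorem has two kinds of vertices, because the induction contracts vertex sets. A contracted vertex may have small degree, and only a congruence is required there.

\begin{thm}\label{thm:rich}
Let $G$ be a graph and let $p:V(G)\to Z_k$ be compatible. Let $W$ be a set of vertices $v$ with $p(v)=0$ and $d_G(v)\ge10^8k^3$. If $G$ is $400\theta$-edge-connected, then it has a $T$-orientation that satisfies $w_G(v)\eqk p(v)$ at every vertex and is rich at every vertex of $W$.
\end{thm}

\begin{proof}
We use induction on $|V(G)|$, the one-vertex case being trivial. Let $X$ be any vertex set with $|X|\ge2$. Contract $X$, delete the loops, and give the new vertex the residue $\sum_{v\in X}p(v)-e_G(X)$. The induction hypothesis, with $W\setminus X$ in place of $W$, labels all edges outside $G[X]$ so that the conclusion holds outside $X$. The residues that remain to be produced on $X$ form a compatible mapping for $G[X]$. So it suffices to find one set $X$ for which every such labelling extends.

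If $X\cap W=\emptyset$ and $G[X]$ is $22\theta$-tree-connected, then Theorem~\ref{thm:Tmod} gives the extension. Hence we may assume that $W\ne\emptyset$ and that
\begin{equation}\label{eq:sparse}
e_G(S)<22\theta|S|\qquad\text{for every nonempty }S\subseteq V(G)\setminus W.
\end{equation}
Let $K=30000k^2$. Choose an inclusion-minimal set $X$ with $X\cap W\ne\emptyset$ and $d_G(X)\le K$; possibly $X=V(G)$. The degree assumption gives $|X|\ge2$. Label the edges outside $G[X]$ as above, and put $U=X\cap W$ and $Z=X\setminus W$.

\medskip\noindent{\bf Claim 1.} {\it In $G[X]$, every vertex of $Z$ has degree greater than $200\theta$, and any two vertices of $U$ are joined by $K/2$ edge-disjoint paths.}

For $z\in Z$, minimality gives $d_G(X\setminus\{z\})>d_G(X)$. So more than half of the edges at $z$ lie in $G[X]$. If $(X_1,X_2)$ is a partition of $X$ whose parts both meet $U$, then the number of edges between them is $\big(d_G(X_1)+d_G(X_2)-d_G(X)\big)/2>K/2$. \hfill$\square$

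\medskip
By Theorem~\ref{thm:LNSS} with $\varepsilon=1/10$, there is a factor $R$ of $G[X]$ with $d_R(v)\le d_{G[X]}(v)/5+5$ in which any two vertices of $U$ are joined by $1500k^2$ edge-disjoint paths. Orient $G[X]-E(R)$ as in Lemma~\ref{lem:standard}(4). Every vertex of $Z$ has out-degree at least $80\theta-3$.

By~\eqref{eq:sparse}, we can order $Z$ so that each vertex sends fewer than $22\theta$ arcs to later vertices. Say that $z\in Z$ is of the {\bf first kind} if it sends at least $20\theta+1$ arcs to $U$. Otherwise it sends at least $20\theta+1$ arcs to earlier vertices of $Z$, and it is of the {\bf second kind}.

From the last vertex to the first, choose a set $Q_z$ of $20\theta$ or $20\theta+1$ arcs leaving $z$. They all enter $U$ if $z$ is of the first kind, and they all enter earlier vertices otherwise. Let $H$ be obtained from $G[X]$ by deleting all sets $Q_z$. No set chosen after $Q_z$ contains an edge at $z$. So we can choose the sizes to make $d_H(z)$ even for every $z\in Z$.

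\medskip\noindent{\bf Claim 2.} {\it There is a $1500k^2$-edge-connected general graph $H'$ on $U$, with minimum degree at least $10^7k^3$, such that every $T$-orientation of $H'$ gives a $T$-orientation of $H$ with the same darts at each vertex of $U$ and with $w_H(z)\eqk d_H(z)/2$ for all $z\in Z$.}

Consider the vertices of $Z$ one at a time. At each of them, set aside the loops and lift all other edges by Theorem~\ref{thm:Mader}. There is never a cut edge. Indeed, each side of it would contain a vertex of odd degree, and hence a vertex of $U$, whereas $R\subseteq H$ and the lifts preserve the connectivity between vertices of $U$. Let $H'$ be the resulting general graph on $U$. At $v\in U$, only entering arcs were deleted from $G[X]$, so
$$d_{H'}(v)=d_H(v)\ge(10^8k^3-K-1)/2\ge10^7k^3.$$

The edges of $H'$ and the loops set aside correspond to trails that partition $E(H)$. Label the loops set aside arbitrarily. Along each trail, repeat the label of the corresponding edge, always in the same direction. Each passage through a vertex of $Z$ contributes $w(a)+w(\bar a)\eqk1$. \hfill$\square$

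\medskip
Thus the contribution of $H$ at each $z\in Z$ is known in advance. Treat the vertices of the second kind from the last to the first. For each such $z$, use Proposition~\ref{prop:random} to label $Q_z$ so that $w_G(z)\eqk p(z)$. This is possible because all other edges at $z$ outside $H$ are already labelled.

For a vertex $z$ of the first kind, the congruence at $z$ now prescribes, modulo $k$, the total weight of the darts at the heads of the arcs of $Q_z$. These requirements do not affect each other, since all heads lie in $U$. Choose the darts at the heads at random by Proposition~\ref{prop:random}. Let $\xi_z$ count, for every $v\in U$ and every dart $a$, the arcs of $Q_z$ that place $a$ at $v$. Its entries add up to at most $21\theta\le42k$.

For each $v$, the expected counts are constant on every fan. By Lemma~\ref{lem:BF}, we can fix the labels so that every count is within $84k$ of its expectation. The darts placed at $v$ by the sets $Q_z$ then consist of a balanced multiset and at most $168k$ further copies of each dart.

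Let $P(v)$ consist of these further copies and the darts placed at $v$ by the edges leaving $X$. Let $q_a$ be $168k$ plus the number of edges leaving $X$ that have $a$ at their end in $X$. Then $a$ occurs at most $q_a$ times in each $P(v)$, and $\sum_aq_a\le336k^2+K\le31000k^2$.

For any $T$-orientation of $H'$, the required congruences hold at all vertices outside $U$. Hence~\eqref{eq:sum} and the compatibility of $p$ give
$$|E(H')|+\sum_{v\in U}w(P(v))\eqk\sum_{v\in U}w_G(v)\eqk0.$$
Applying Theorem~\ref{thm:core} to $H'$ completes the proof.
\end{proof}

\section{Decompositions into isomorphic copies}\label{sec:dec}

\subsection{Simple graphs with a rich $T$-orientation}

We keep the degree bound polynomial by repairing every coincidence of vertices with a single switching, whose partner has never been altered.

\begin{thm}\label{thm:assemble}
If a simple graph $G$ has a $T$-orientation that is rich at every vertex, then it has a $T$-decomposition.
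\end{thm}

\begin{proof}
For each vertex $v$ and each node $x$, partition the edge ends at $v$ that carry a dart from the fan of $x$ into {\bf blocks of type $x$}. We do this so that each block contains every dart of that fan $n$ times, for some $n$ with $N\le n<2N$. Give the block $n$ {\bf slots}. For each dart of the fan, choose a uniformly random bijection from the slots to the $n$ ends carrying this dart. All bijections are independent.

Join each slot to the ends assigned to it, and join the two ends of each edge. Every component of this structure covers $T$. Since $T$ is a tree, the component is a {\bf copy}, by which we mean a homomorphism $\varphi:T\to G$ that respects the labels. The copies partition $E(G)$, and each slot lies in exactly one copy. Since $G$ is simple, the $n$ edges available to a bijection lead to $n$ distinct vertices.

Order the nodes as $x_0,\dots,x_k$ so that each $x_i$ with $i\ge1$ has exactly one earlier neighbour $y_i$. An edge of $G$ labelled with $(y_i,x_i)$ and its reverse has {\bf index} $i$. {\bf Mark} this edge if its copy $\varphi$ satisfies $\varphi(x_i)=\varphi(x_j)$ for some $j<i$. For a copy $\psi$, let $r_i(\psi)$ be the number of marked edges of index $i$ with an end in the block of type $y_i$ used by $\psi$.

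\medskip\noindent{\bf Claim.} {\it The bijections can be chosen so that every block $\beta$, say of type $x$, has the following properties:
\begin{enumerate}
\item[(i)] For every set $U$ of at most $k+1$ vertices, all but at most $N/4$ copies through $\beta$ are injective and map no node other than $x$ into $U$.
\item[(ii)] Every copy $\psi$ through $\beta$ satisfies $\sum_{i=1}^kr_i(\psi)\le100k^2$.
\end{enumerate}}

Put $\Lambda=4Nk$, and note that $\Lambda\le2^{9k}$.

Suppose that at most $N/2$ copies have been exposed and that $U$ is fixed. Expose the copy of a new slot of $\beta$, moving outward from $x$. Each new vertex is uniformly distributed over at least $N/2$ distinct vertices, of which at most $2k+1$ lie in $U$ or have already been visited. So this copy is an exception in (i) with probability at most $2k(2k+1)/N\le1/800$.

It suffices to consider sets $U$ whose vertices lie on copies through $\beta$. Such a set is specified by at most $k+1$ pairs consisting of a slot of $\beta$ and a node. There are at most $\Lambda^{k+1}$ specifications. Exposing the copies of these slots determines $U$. If (i) fails for $U$, then some $N/8$ further slots give exceptions. Therefore (i) fails with probability at most
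$$\Lambda^{k+1}\binom{2N}{N/8}800^{-N/8}\le\Lambda^{k+1}\Big(\frac{16e}{800}\Big)^{N/8}\le\Lambda^{k+1}2^{-2000k^2}.$$

For (ii), a copy through $\beta$ has at most $(2N)^k$ possible sequences of blocks. Fix one, and let $\beta_i$ be its block of type $y_i$. Expose the bijections in order of the indices of their edges. When those of index less than $i$ are known, every slot of $\beta_i$ determines the images of $x_0,\dots,x_{i-1}$. Its edge of index $i$ is then marked with probability at most $2k/N$, even if the edges of index $i$ of up to $N/2$ other slots are known. There are at most $2Nk$ pairs consisting of an index $i$ and a slot of $\beta_i$. Hence (ii) fails with probability at most
$$(2N)^k\binom{2Nk}{100k^2}\Big(\frac{2k}{N}\Big)^{100k^2}\le\Lambda^k\Big(\frac{4e}{100}\Big)^{100k^2}\le\Lambda^k2^{-300k^2}.$$

Call two blocks adjacent if they contain the two ends of an edge. Every block has fewer than $2Nk$ neighbours. Both properties of $\beta$ are determined by the bijections of the blocks within distance $2k$ of $\beta$. So the failure event of $\beta$ is mutually independent of all but fewer than $\Lambda^{4k}$ of the other failure events. Since
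$$2e\,\Lambda^{5k+1}2^{-300k^2}<1,$$
the Lov\'asz Local Lemma~\cite{EL} proves the claim. \hfill$\square$

\medskip
Fix such bijections, and call their copies {\bf original}. The marks and the numbers $r_i(\psi)$ stay fixed from now on. We modify the decomposition in rounds $i=1,\dots,k$, so that after round $i$ the following holds:
\begin{quote}
$(*_i)$\quad If a current copy $\varphi$ has $\varphi(x_a)=\varphi(x_b)$ with $a<b$, then $b>i$ and the edge of index $b$ of $\varphi$ is marked.
\end{quote}
Initially $(*_0)$ holds, and $(*_k)$ says that all copies are injective.

Consider round $i$. Let $\varphi$ be a current copy whose edge of index $i$ is marked, and let $\beta$ be the block of type $y_i$ containing an end of this edge. A {\bf candidate} for $\varphi$ is an injective original copy $\psi$ through $\beta$ that has not been a partner before and maps no node other than $y_i$ into the image of $\varphi$. A candidate has no marked edge, so it is still a current copy. We shall choose a candidate as the {\bf partner} of each such $\varphi$, with all partners distinct. Then $\varphi$ and its partner $\psi$ exchange the images of the branch of $T$ formed by $y_ix_i$ and the component of $T-y_ix_i$ containing $x_i$.

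The copy $\psi$ is injective and meets $\varphi$ only in $\varphi(y_i)$. So any coincidence of $x_a$ and $x_b$, $a<b$, in one of the two new copies was already a coincidence in $\varphi$, and the new copy inherits its edge of index $b$ from $\varphi$. Moreover, $b\ne i$. Indeed, in one new copy the image of $x_i$ lies outside $\varphi$. In the other, the only earlier node mapped into $\varphi$ is $y_i$, which is adjacent to $x_i$. Thus $(*_i)$ holds.

It remains to choose the partners. We maintain that at most $N/4$ original copies through any block have been partners. By (i), each $\varphi$ then has at least $N/2$ candidates. Suppose that $r$ copies need a partner at $\beta$ in round $i$. By (ii), $r\le N/2$. So we can greedily give them disjoint sets of $\lfloor N/(2r)\rfloor\ge N/(4r)$ candidates each. Candidates at different blocks of type $y_i$ are automatically distinct.

If each $\varphi$ picks uniformly from its set, then an original copy $\psi$ is picked with probability at most $4r_i(\psi)/N$. Every copy passes through $k+1$ blocks. By Lemma~\ref{lem:BF}, we can therefore choose the partners so that the number of new partners through each block exceeds its expectation by at most $2(k+1)$. By (ii), the total number of partners through a block over all rounds so far is at most
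$$2N\cdot\frac{4\cdot100k^2}{N}+2k(k+1)\le803k^2<\frac N4.$$
Hence all $k$ rounds can be carried out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:rich} with $p=0$ and $W=V(G)$, and then apply Theorem~\ref{thm:assemble}. The corollary follows because $400\theta\le800k\le10^8k^3$, and because the minimum degree of a graph with at least two vertices is at least its edge-connectivity.
\end{proof}

\subsection{Sharpness of the edge-connectivity}

The following construction extends the binary-tree obstruction of~\cite{KT} to every maximum degree.

\begin{thm}\label{thm:sharp}
For all integers $\Delta\ge3$ and $t\ge2$, there is a tree $T$ with maximum degree $\Delta$ and $\Delta2^{t-2}\le\ell\le\Delta2^{t+1}$ having the following property. For every positive integer $\lambda\le\theta/200$, there are $\lambda$-edge-connected simple graphs of size divisible by $k$ and of arbitrarily large minimum degree that have no $T$-decomposition.
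\end{thm}

\begin{proof}
Let $T$ be the complete binary tree of depth $t$ with $\Delta-3$ new leaves attached to each of its nodes. Then $\ell$ lies in the stated range, $k\ge(\Delta-2)2^t$, and $\theta\le\Delta(t+2)$. Hence $\lambda\le\Delta t/100$. Call the darts of the binary tree {\bf old}. They have at most $2t$ different weights, and they form at most a $3/\Delta$ fraction of every fan. All other darts have weight $1$ or $k$.

Let $b=\lfloor3t/100\rfloor$. The number of residues that are the total weight of $\lambda$ darts, at most $b$ of them old, is at most
$$(\lambda+1)\binom{2t+b}{b}\le\frac{\Delta t}{50}\cdot17^b\Big(\frac{17}{16}\Big)^{2t}\le\frac{\Delta t}{50}\,2^{t/2}\le\frac{\Delta2^t}{25}<k.$$
Let $r$ be a residue not of this form.

Deleting a suitable matching from a large complete graph gives a $\lambda$-edge-connected graph $C$ of large minimum degree with $|E(C)|+\lambda\eqk r$. Take $n$ disjoint copies of $C$, where $n$ is a large multiple of $k$. Add $\lambda$ new vertices, and join each of them to each copy by one edge. The resulting graph is simple and $\lambda$-edge-connected, and its size is divisible by $k$.

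Suppose that it has a $T$-decomposition, and consider the associated $T$-orientation. Add up the weights at the vertices of one copy of $C$. This shows that the $\lambda$ edges leaving the copy place darts of total weight $r$ modulo $k$ at the new vertices. Since the labelling is balanced at the new vertices, at most $3n\lambda/\Delta$ of the darts there are old. So some copy of $C$ places at most $b$ old darts, contrary to the choice of $r$.
\end{proof}

We do not know the smallest exponent that can replace $3$ in Corollary~\ref{cor:main}. It is at least $1$. For a star all weights are $0$ or $1$ modulo $k$, so the same construction works for every positive $\lambda\le k-2$. The following question remains open.

\begin{que}
Is there an absolute constant $c$ such that every $ck$-edge-connected simple graph of size divisible by $k$ has a $T$-decomposition, for every tree $T$ with $k$ edges?
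\end{que}

\end{document}
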